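\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wX}{\widetilde{X}}

\title{Unilateral and bilateral orbits in mean dimension theory}
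\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every continuous map of a compact metric space has the same topological mean dimension as its natural extension. For cellular automata this answers a question of Burguet and Shi; for general maps it shows that the drop in mean dimension reported in the literature cannot occur. We also study how well a forward orbit is recorded by a generic observable with values in $[0,1]^d$. For any homeomorphism $T$, the observations of two distinct points agree only on a set of positive times whose lower density is at most $2\dim(X,T)/d$, where $\dim(X,T)$ is the dynamical dimension. This bound is optimal, and it strengthens the sharp embedding theorems for cubical shifts.
\end{abstract}

\maketitle

\tiny
\tableofcontents
\normalsize

\section{Introduction}

Mean dimension was introduced by Gromov \cite{Gro} and developed by Lindenstrauss and Weiss \cite{LW}. It counts the real parameters needed, per unit of time, to describe an orbit. Its definition involves only forward iterates, so it makes sense for any continuous map. Yet the main results of the theory concern homeomorphisms and make use of the whole bilateral orbit. One would like to know what is lost when the past is not available.

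The usual way of supplying a map with a past is to form its natural extension. Bowen \cite{Bow} showed that this does not change the topological entropy. The same is true of the metric mean dimension, for a product metric on the extension: see \cite{BS} for surjective maps and \cite[Theorem B]{Pes} for the general case. The topological mean dimension was expected to behave differently, because inverse limits can lower the covering dimension. Burguet and Shi \cite{BS} proved that it does not increase, proposed an example where it decreases, and asked whether it is preserved at least for cellular automata. They verified this for some one-dimensional automata, and Liang and Shi \cite{LS} did so for endomorphisms of compact abelian groups. We shall prove that it is preserved for every continuous map (Theorem~\ref{thmA}).

The past also plays a role in the embedding problem, which asks when a point $x$ can be recovered from the observations $f(T^nx)$, $n\in\ZZ$, of a continuous map $f\colon X\to[0,1]^d$. After the work of Jaworski \cite{Jaw} and Lindenstrauss \cite{Lin}, the optimal condition $\mdim(X,T)<d/2$ was reached by Gutman and Tsukamoto \cite{GT} for minimal systems, and by Gutman, Qiao and Tsukamoto \cite{GQT} under the marker property. Recently Shi \cite{Shi} removed all assumptions on the homeomorphism, with the mean dimension replaced by Meyerovitch's dynamical dimension \cite{Mey}. We will show that the negative times can be discarded, together with any set of positive times of not too large density, and we determine the exact threshold (Theorem~\ref{thmB}). A version for non-invertible maps is given in Theorem~\ref{thmC}.

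The rest of this section contains the precise statements. Section~\ref{prelim} fixes the notation. Theorem~\ref{thmA} is proved in Section~\ref{proofA}. Section~\ref{recurrences} provides the estimate on which Theorems~\ref{thmB} and~\ref{thmC} rest, and these are proved in Sections~\ref{proofB} and~\ref{proofC}.

\subsection{Natural extensions}
Throughout, $(X,\rho)$ is a non-empty compact metric space, $\NN=\{0,1,2,\dots\}$, and $\sigma$ denotes the left shift on any space of sequences. The \emph{natural extension} of a continuous map $T\colon X\to X$ is the shift on
$$\wX\,=\,\big\{(x_n)_{n\in\ZZ}\in X^\ZZ\colon\, Tx_n=x_{n+1}\ \ \forall\, n\in\ZZ\big\}.$$
We write $\mathrm{pr}_n\colon\wX\to X$ for the $n$th coordinate. The map $T$ need not be surjective, and $X$ may have infinite dimension.

\begin{maintheorem}\label{thmA}
Let $T\colon X\to X$ be a continuous map. For every finite open cover $\alpha$ of $X$ one has $\mdim(\alpha,T)=\mdim(\mathrm{pr}_0^{-1}\alpha,\sigma)$. Moreover,
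$$\mdim(X,T)\,=\,\mdim(\wX,\sigma).$$
\end{maintheorem}

A \emph{cellular automaton} over a compact metric alphabet $K$ is a map of $K^{\ZZ^m}$ given by a continuous local rule with finite range. Applying Theorem~\ref{thmA} to it, we answer the question raised in \cite[Section 3]{BS}.

\begin{corollary}\label{corCA}
Every cellular automaton, in any dimension and over any compact metric alphabet, has the same mean dimension as its natural extension.
\end{corollary}

The example in \cite{BS} that conflicts with Theorem~\ref{thmA} is discussed in Subsection~\ref{remarkBS}. Two further consequences follow. The first one is the mean dimension counterpart of an entropy formula of Friedland \cite{Fri}. In the second one, $\overline{\mdim}_M$ is the upper metric mean dimension of \cite{LW}, and $\tilde\rho(x,y)=\sup_{n\in\ZZ}2^{-|n|}\rho(x_n,y_n)$.

\begin{corollary}\label{corsub}
\emph{(a)} Let $\Gamma\subset X\times X$ be closed, and let $\Gamma_\NN\neq\emptyset$ and $\Gamma_\ZZ$ be the spaces of unilateral and bilateral sequences with $(x_n,x_{n+1})\in\Gamma$ for all $n$. Then $\mdim(\Gamma_\NN,\sigma)=\mdim(\Gamma_\ZZ,\sigma)$.

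\emph{(b)} A continuous map $T$ satisfies $\overline{\mdim}_M(X,\rho,T)=\mdim(X,T)$ if and only if its natural extension satisfies $\overline{\mdim}_M(\wX,\tilde\rho,\sigma)=\mdim(\wX,\sigma)$.
\end{corollary}

\subsection{Forward observations}
The \emph{lower density} of a set $S\subset\NN$ is
$$\underline{\mathrm{dens}}(S)\,=\,\liminf_{n\to+\infty}\,\frac{\#\big(S\cap[0,n)\big)}{n}.$$
The dynamical dimension $\dim(X,T)$ is recalled in Subsection~\ref{ddim}. It coincides with the mean dimension for minimal homeomorphisms of infinite spaces, and with the covering dimension of $X$ for the identity map. We endow $C(X,[0,1]^d)$ with the uniform distance.

\begin{maintheorem}\label{thmB}
Let $T\colon X\to X$ be a homeomorphism and $d\geq1$. There is a dense $G_\delta$ set of maps $f\in C(X,[0,1]^d)$ such that
\begin{equation}\label{maineq}
\underline{\mathrm{dens}}\,\big\{n\in\NN\colon\, f(T^nx)=f(T^ny)\big\}\,\leq\,\frac{2\dim(X,T)}{d}\qquad\forall\, x\neq y.
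\end{equation}
\end{maintheorem}

Every rational value in $(0,1]$ of the right-hand side is attained by some system (Proposition~\ref{sharp}). The following reformulation is immediate.

\begin{corollary}\label{corerase}
Let $f$ be as in Theorem~\ref{thmB}. For every $S\subset\NN$ with $\underline{\mathrm{dens}}(S)>2\dim(X,T)/d$, the map $x\mapsto(f(T^nx))_{n\in S}$ is a topological embedding of $X$. In particular, if $\dim(X,T)<d/2$, then $(X,T)$ embeds in the unilateral shift on $([0,1]^d)^\NN$.
\end{corollary}

A single $f$ serves for all the sets $S$ at once. Since a map that is injective on positive times is injective on all times, Corollary~\ref{corerase} contains the theorem of Shi \cite{Shi}, which is not used in our proof. For finite-dimensional spaces, reconstruction from forward observations is the subject of the theorem of Takens \cite{Tak} and of its successors \cite{SYC,Gut}. For minimal homeomorphisms, the existence of an embedding in the unilateral shift can also be extracted from the band-limited embedding of \cite{GT}, by means of Carlson's uniqueness theorem for functions of exponential type. We know of no earlier estimate like \eqref{maineq} for general systems.

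\begin{example}
The equality $\dim(X,T)=0$ is equivalent to the small boundary property \cite[Theorem 5.1]{Mey}. For such a homeomorphism, a generic scalar observable determines the point from its values along any set of times of positive lower density, and that set may be chosen after the observable.
\end{example}

Theorems~\ref{thmA} and~\ref{thmB} can be combined as follows.

\begin{corollary}\label{cormin}
Let $T$ be a minimal continuous map of an infinite compact metric space. If $\mdim(X,T)<d/2$, then $(\wX,\sigma)$ embeds in the unilateral shift on $([0,1]^d)^\NN$.
\end{corollary}

A non-invertible map may merge two points before any observable has told them apart (see Subsection~\ref{invertibility}). Nonetheless, a generic observable on $X$ itself still captures the natural extension. Related results in finite dimension were obtained by Kato \cite{Kat}.

\begin{maintheorem}\label{thmC}
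Let $T\colon X\to X$ be a continuous map with $\dim(X,T)<d/2$. There is a dense $G_\delta$ set of maps $f\in C(X,[0,1]^d)$ with the following properties.
\begin{itemize}
\item[(a)] For every $\ep>0$ there is $N$ such that, if $f(T^nx)=f(T^ny)$ for all $n\in\NN$, then $\rho(T^nx,T^ny)<\ep$ for all $n\geq N$.
\item[(b)] The map $(x_n)_{n\in\ZZ}\mapsto(f(x_n))_{n\in\ZZ}$ embeds $(\wX,\sigma)$ in the shift on $([0,1]^d)^\ZZ$.
\end{itemize}
\end{maintheorem}

\section{Preliminaries}\label{prelim}

In this section $T\colon X\to X$ is a continuous map. Covers are finite and open, unless otherwise specified.

\subsection{Mean dimension}
For a finite family $\alpha$ of sets, put $\ord(\alpha,x)=\#\{A\in\alpha\colon x\in A\}-1$ and $\ord(\alpha)=\max_x\ord(\alpha,x)$. If $\alpha$ is a cover, $\cD(\alpha)$ is the least order of a cover refining $\alpha$. This number does not decrease when $\alpha$ is refined, and it satisfies (cf. \cite[Section 2]{LW})
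\begin{equation}\label{Dprop}
\cD(\alpha\vee\beta)\,\leq\,\cD(\alpha)+\cD(\beta)\qquad\text{and}\qquad\cD(\phi^{-1}\alpha)\,\leq\,\cD(\alpha)
\end{equation}
for every continuous map $\phi$ from a compact metric space to $X$. Writing $\alpha_n=\bigvee_{i=0}^{n-1}T^{-i}\alpha$, one defines
$$\mdim(\alpha,T)\,=\,\lim_{n\to+\infty}\frac{\cD(\alpha_n)}{n}\qquad\text{and}\qquad\mdim(X,T)\,=\,\sup_\alpha\,\mdim(\alpha,T).$$

\subsection{Natural extension}
The set $X_\infty=\bigcap_{n\geq0}T^n(X)$ satisfies $T(X_\infty)=X_\infty$, by compactness. Hence $\mathrm{pr}_n(\wX)=X_\infty$ for every $n\in\ZZ$. Also by compactness, each open neighbourhood of $X_\infty$ contains $T^\ell(X)$ for some $\ell$. We will repeatedly use the relations
$$\mathrm{pr}_{n+k}\,=\,T^k\circ\mathrm{pr}_n\,=\,\mathrm{pr}_n\circ\sigma^k\qquad\forall\, n\in\ZZ,\ k\geq0.$$

\subsection{Dynamical dimension}\label{ddim}
Let $\cP_T(X)$ be the set of $T$-invariant Borel probability measures. Following Meyerovitch \cite{Mey}, the \emph{dynamical dimension} is
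$$\dim(X,T)\,=\,\sup_\alpha\ \inf_{\beta}\ \sup_{\mu\,\in\,\cP_T(X)}\int\ord(\beta,x)\,d\mu(x),$$
where $\alpha$ runs over the covers of $X$ and $\beta$ over the covers refining $\alpha$. The next result is needed only for Corollary~\ref{cormin}.

\begin{theorem}[{\cite[Theorems 9.1 and 9.2]{Mey}}]\label{meythm}
If $T$ is a homeomorphism with the marker property, for instance a minimal homeomorphism of an infinite space, then $\dim(X,T)=\mdim(X,T)$.
\end{theorem}

Denote by $\Sigma_N\subset\RR^N$ the simplex of probability vectors. For $p\in\Sigma_N$, let $\kappa(p)$ be the dimension of the open face that contains $p$, that is, the number of non-zero coordinates of $p$ minus one. The following lemma is the usual nerve construction.

\begin{lemma}\label{nerve}
Let $s>\dim(X,T)$, $\ep>0$ and $f_0\in C(X,\RR^d)$. There are a continuous map $\pi\colon X\to\Sigma_N$, a linear map $L\colon\RR^N\to\RR^d$ and a constant $C\geq0$ such that:
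\begin{itemize}
\item[(a)] $\pi(x)\neq\pi(y)$ whenever $\rho(x,y)\geq\ep$;
\item[(b)] $\|L(\pi(x))-f_0(x)\|_\infty<\ep$ for every $x\in X$;
\item[(c)] $\sum_{i=0}^{n-1}\kappa(\pi(T^ix))\leq sn+C$ for every $x\in X$ and $n\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a cover $\beta=\{V_1,\dots,V_N\}$ by non-empty sets of diameter less than $\ep$, on each of which $f_0$ varies by less than $\ep$, and such that $\sup_\mu\int\ord(\beta,x)\,d\mu<s$. Let $\pi=(\varphi_1,\dots,\varphi_N)$ be a partition of unity with closed supports $F_l\subset V_l$. Choose $z_l\in V_l$ and put $L(p)=\sum_lp_lf_0(z_l)$. Then (a) and (b) hold.

The function $g(x)=\#\{l\colon x\in F_l\}-1$ is upper semi-continuous, and $\kappa(\pi(x))\leq g(x)\leq\ord(\beta,x)$. We claim that there is $n_1$ such that $\sum_{i<n}g(T^ix)\leq sn$ for all $x$ and all $n\geq n_1$. Otherwise, the empirical measures along arbitrarily long orbit segments violating this bound would accumulate at some $\mu\in\cP_T(X)$, and upper semi-continuity would give $\int g\,d\mu\geq s$, a contradiction. So (c) holds with $C=n_1N$.
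\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{proofA}

A cover may indeed become simpler when it is lifted to $\wX$. The point is that the same simplification already takes place on $X$ after a finite delay, and a fixed delay is invisible to a time average.

\begin{lemma}\label{delay}
For every cover $\beta$ of $X$ there is $k\geq0$ such that $\cD(T^{-k}\beta)\leq\cD(\mathrm{pr}_0^{-1}\beta)$.
\end{lemma}

\begin{proof}
Let $r=\cD(\mathrm{pr}_0^{-1}\beta)$. By shrinking an optimal refinement, we find closed sets $F_1,\dots,F_m$ covering $\wX$, with order at most $r$, and members $B_1,\dots,B_m$ of $\beta$ with $F_j\subset\mathrm{pr}_0^{-1}(B_j)$. For $h\geq0$, put
$$F_j^{h}\,=\,\mathrm{pr}_{-h}^{-1}\big(\mathrm{pr}_{-h}(F_j)\big).$$
This compact set consists of the sequences that agree with some element of $F_j$ on all coordinates $n\geq-h$. So $F_j^h$ decreases with $h$, and $\bigcap_hF_j^h=F_j$ because $F_j$ is closed. If $J$ is a set of $r+2$ indices, then $\bigcap_{j\in J}F_j=\emptyset$, and hence $\bigcap_{j\in J}F_j^h=\emptyset$ for all large $h$. Fix an $h$ that works for every such $J$.

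The compact sets $E_j=\mathrm{pr}_{-h}(F_j)\subset X$ then have order at most $r$. They cover $X_\infty$, and $E_j\subset T^{-h}(B_j)$. Sufficiently small open neighbourhoods $O_j$ of $E_j$ in $X$ still have order at most $r$ and still satisfy $O_j\subset T^{-h}(B_j)$. Their union contains $T^\ell(X)$ for some $\ell$. Therefore $\{T^{-\ell}(O_j)\}_j$ is a cover of $X$, of order at most $r$, which refines $T^{-(h+\ell)}\beta$.
\end{proof}

Let $\alpha$ be a cover of $X$ and $\tilde\alpha=\mathrm{pr}_0^{-1}\alpha$. Note that
$$\tilde\alpha_n\,:=\,\bigvee_{i=0}^{n-1}\sigma^{-i}\tilde\alpha\,=\,\mathrm{pr}_0^{-1}(\alpha_n).$$
By \eqref{Dprop} we have $\cD(\tilde\alpha_n)\leq\cD(\alpha_n)$, so $\mdim(\tilde\alpha,\sigma)\leq\mdim(\alpha,T)$. This is the inequality known from \cite{BS}.

For the converse, fix $n\geq1$ and apply Lemma~\ref{delay} to $\beta=\alpha_n$. We get $k$, depending on $n$, with $\cD(T^{-k}\alpha_n)\leq\cD(\tilde\alpha_n)$; by \eqref{Dprop} we may assume that $k\geq1$. For every $m\geq1$,
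$$\alpha_{k+mn}\,=\,\alpha_k\,\vee\,\bigvee_{j=0}^{m-1}T^{-jn}\big(T^{-k}\alpha_n\big),$$
and \eqref{Dprop} yields
$$\cD(\alpha_{k+mn})\,\leq\,\cD(\alpha_k)\,+\,m\,\cD(\tilde\alpha_n).$$
Dividing by $k+mn$ and letting $m\to+\infty$, we obtain $\mdim(\alpha,T)\leq\cD(\tilde\alpha_n)/n$. Letting now $n\to+\infty$ proves the first assertion.

Finally, let $\gamma$ be any cover of $\wX$. For each $h$, the coordinates $x_n$ with $|n|\leq h$ are uniformly continuous functions of $x_{-h}$. Thus, by the Lebesgue number lemma, $\gamma$ is refined by $\mathrm{pr}_{-h}^{-1}\alpha=\sigma^h\tilde\alpha$ for some $h$ and some cover $\alpha$ of $X$. Since $\sigma$ is a homeomorphism of $\wX$,
$$\mdim(\gamma,\sigma)\,\leq\,\mdim(\sigma^h\tilde\alpha,\sigma)\,=\,\mdim(\tilde\alpha,\sigma).$$
So the covers $\tilde\alpha$ suffice to compute $\mdim(\wX,\sigma)$, and the second assertion follows from the first. \qed

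\begin{proof}[Proof of Corollary~\ref{corsub}]
The natural extension of $(\Gamma_\NN,\sigma)$ is conjugate to $(\Gamma_\ZZ,\sigma)$, through the map that retains the initial symbol of each unilateral sequence. This gives (a). By \cite[Theorem B]{Pes}, every continuous map satisfies $\overline{\mdim}_M(X,\rho,T)=\overline{\mdim}_M(\wX,\tilde\rho,\sigma)$; the metric used there is bi-Lipschitz equivalent to $\tilde\rho$. Together with Theorem~\ref{thmA}, this gives (b).
\end{proof}

\subsection{A remark on an example of Burguet and Shi}\label{remarkBS}
We refer here to Section~3 of the preprint version of \cite{BS}. Let $C_n$ be the $n$th stage of the construction of the middle-thirds Cantor set. The tripling maps $C_{n+1}\to C_n$ define a map $T$ of $\prod_{n\geq0}C_n$, in which the $n$th coordinate of $Tx$ is the image of $x_{n+1}$. It is stated there that $T$ has mean dimension at least one and that its natural extension has mean dimension zero.

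The first statement is correct, since the restriction of $T$ to $\prod_n[0,3^{-n}]$ is conjugate to the shift on $[0,1]^\NN$. But the natural extension of this subsystem is the shift on $[0,1]^\ZZ$, and it is contained in the natural extension of $T$. So the latter has mean dimension at least one as well. The argument for the second statement identifies the inverse limit of the spaces $C_n$ with a Cantor set, whereas this inverse limit contains the arc $\{(3^{-n}t)_n\colon t\in[0,1]\}$.

\section{Linear recurrences and generic filters}\label{recurrences}

The observables in Theorems~\ref{thmB} and~\ref{thmC} will be sums of polynomial functions of delayed copies of the map $\pi$ from Lemma~\ref{nerve}. Each time at which two orbits give the same observation imposes $d$ linear conditions on these polynomials. We will select independent conditions that outnumber the parameters of the two orbits involved in them. Comparing ranks with dimensions is the method of Sauer, Yorke and Casdagli \cite{SYC}. Here the ranks are controlled by shortest linear recurrences, in the spirit of \cite{Mas}.

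Fix an integer $d\geq1$, reals $s>0$ and $C\geq0$, a number $\theta\in(2s/d,1]$ and an integer $n_0\geq1$. Choose $\theta'\in(2s/d,\theta)$, put $\eta=d\theta'-2s>0$, and choose positive integers $r_0,A,W,M$, in this order, such that
\begin{equation}\label{constants}
\begin{gathered}
r_0\geq\frac{2C}{\eta},\qquad A\geq\frac{n_0+r_0}{\theta-\theta'},\qquad W\geq\max\Big\{2(A+r_0),\,\frac{4C}{\eta}\Big\},\\
M\geq A+r_0+\frac{2sW+2C}{\eta}.
\end{gathered}
\end{equation}
In particular, $n_0+r_0\leq A<W$. All intervals in this section are intervals of integers.

A sequence $(p_t)_{-W<t<M}$ in $\Sigma_N$ is called \emph{admissible} if $\sum_{t\in J}\kappa(p_t)\leq s\,\#J+C$ for every interval $J\subset(-W,M)$. A set $S\subset[0,M)$ is called \emph{large} if
$$\#\big(S\cap[0,n)\big)\,\geq\,\theta n\qquad\forall\, n\in[n_0,M].$$
Let $\cG$ be the finite-dimensional vector space of tuples $G=(G_0,\dots,G_{W-1})$ of polynomial maps $\RR^N\to\RR^d$ of degree at most $2(M+W)$.

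\begin{proposition}\label{filter}
Lebesgue almost every $G\in\cG$ has the following property. If $(p_t)$ and $(q_t)$ are admissible and $p_0\neq q_0$, then the set
\begin{equation}\label{coincidence}
\Big\{i\in[0,M)\colon\ \sum_{j=0}^{W-1}G_j(p_{i-j})\,=\,\sum_{j=0}^{W-1}G_j(q_{i-j})\Big\}
\end{equation}
is not large.
\end{proposition}

\subsection{Independent rows}
Fix admissible sequences with $p_0\neq q_0$. Let $E$ be the real vector space with basis $(e_z)_{z\in\Sigma_N}$, and define
$$\Delta_t\,=\,e_{p_t}-e_{q_t}\,\in\,E,\qquad R_i\,=\,(\Delta_i,\Delta_{i-1},\dots,\Delta_{i-W+1})\,\in\,E^W,$$
for $-W<t<M$ and $0\leq i<M$. Since $\Delta_0\neq0$, we have $R_i\neq0$ whenever $i<W$. Denote by $\Delta_t(z)$ the coefficient of $e_z$ in $\Delta_t$, and say that $z$ \emph{occurs at time} $t$ if $\Delta_t(z)\neq0$. For $I\subset[0,M)$, let $P(I)$ be the set of points that occur at some time in $\bigcup_{i\in I}(i-W,i]$.

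For a finite set $P\subset\Sigma_N$, put $\kappa(P)=\sum_{z\in P}\kappa(z)$. Each point is counted once, however often it occurs. Admissibility implies that
\begin{equation}\label{count}
\kappa\big(\{z\colon z\text{ occurs at some time in }J\}\big)\,\leq\,2s\,\#J+2C
\end{equation}
for every interval $J$.

\begin{lemma}\label{rows}
Every large set $S$ contains a non-empty subset $I$ such that the rows $(R_i)_{i\in I}$ are linearly independent and $\kappa(P(I))<d\,\#I$.
\end{lemma}

\begin{proof}
We begin by choosing two starting times, as in the lemma of Pliss \cite{Pli}. For $0\leq n\leq M$, let $\phi(n)=\#(S\cap[0,n))-\theta'n$. Then $\phi(n)\leq n$ for all $n$, and $\phi(n)\geq(\theta-\theta')n$ for $n\geq n_0$. Let $a$ be the largest $n$ with $\phi(n)\leq0$, and let $b$ be the largest $n$ with $\phi(n)\leq n_0+r_0$. Then
\begin{equation}\label{ab}
0\leq a<n_0\qquad\text{and}\qquad n_0+r_0\leq b\leq A.
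\end{equation}
For $c\in\{a,b\}$ and $c<n\leq M$ we have $\phi(n)>\phi(c)$, that is,
\begin{equation}\label{pliss}
\#\big(S\cap[c,n)\big)\,>\,\theta'(n-c).
\end{equation}

For $c\in\{a,b\}$, let $r(c)$ be the largest $r\leq M-c$ such that $R_c,\dots,R_{c+r-1}$ are linearly independent. Since $c<W$, we have $r(c)\geq1$. Let $P_c=P\big([c,c+r(c))\big)$; these are the points that occur in $(c-W,c+r(c))$. It is enough to show that
\begin{equation}\label{goal}
\kappa(P_c)\,\leq\,(2s+\eta)\,r(c)\,=\,d\theta'\,r(c)\qquad\text{for some }c\in\{a,b\}.
\end{equation}
Indeed, by \eqref{pliss} the set $I=S\cap[c,c+r(c))$ then has the required properties.

Suppose that $r=r(c)<M-c$. Then $R_{c+r}=\sum_{i=0}^{r-1}\lambda_iR_{c+i}$ for some scalars $\lambda_i$. Read coordinate by coordinate, this says that
\begin{equation}\label{rec}
\Delta_{t+r}\,=\,\sum_{i=0}^{r-1}\lambda_i\,\Delta_{t+i}\qquad\forall\, t\in(c-W,c].
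\end{equation}
Taking the coefficient of $e_z$ and arguing by induction on the time, we obtain:
\begin{itemize}
\item[(F)] if $z$ does not occur at $r$ consecutive times of $(c-W,c+r]$, then it does not occur at any later time of this interval.
\end{itemize}
In particular, every point of $P_c$ occurs in $(c-W,c-W+r]$. We distinguish three cases.

\medskip
\noindent\textbf{Case 1:} $r(c)=M-c$ for some $c\in\{a,b\}$.

\smallskip
\noindent By \eqref{count}, $\kappa(P_c)\leq2s\,r(c)+2sW+2C$. As $r(c)\geq M-A$, the choice of $M$ gives \eqref{goal}.

\medskip
\noindent\textbf{Case 2:} $r_0\leq r(c)<M-c$ for some $c\in\{a,b\}$.

\smallskip
\noindent All the points of $P_c$ occur in an interval of $r(c)$ times. So $\kappa(P_c)\leq2s\,r(c)+2C$ by \eqref{count}, and the choice of $r_0$ gives \eqref{goal}.

\medskip
\noindent\textbf{Case 3:} $r(a)<r_0$ and $r(b)<r_0$.

\smallskip
\noindent Since $M\geq A+r_0$, the recurrence \eqref{rec} is available both for $c=a$ and for $c=b$. The constant $C$ is now too big to be absorbed directly, so we will show that the points of $P_b$ recur often.

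Consider first \eqref{rec} for $c=a$. By \eqref{ab} we have $a+r(a)<b<W$, so $R_{a+r(a)}\neq0$ and some $\lambda_i$ is non-zero. Let $u<r(a)$ be the least index with $\lambda_u\neq0$. Then, for each $t\in(a-W,a]$, the vector $\Delta_{t+u}$ is a linear combination of $\Delta_{t+u+1},\dots,\Delta_{t+r(a)}$. By downward induction on $t$, a point that does not occur in $(a,a+r(a)]$ does not occur in $(a-W+u,a+r(a)]$. Consequently:
\begin{itemize}
\item[(B)] a point that occurs in $(a-W+r(a),a+r(a)]$ also occurs in $(a,a+r(a)]$.
\end{itemize}

Now write $r=r(b)$ and let $z\in P_b$. We know that $z$ occurs at some time $t_0\in(b-W,b-W+r]$. This time satisfies $t_0>a+r(a)-W$ and $t_0\leq A+r_0-W<0$. By (B), the point $z$ occurs at some time in $(a,a+r(a)]\subset(0,b]$. Applying (F) with $c=b$, we conclude that $z$ occurs in every block of $r$ consecutive times of $(b-W,0]$.

This interval contains $k=\lfloor(W-b)/r\rfloor$ adjacent disjoint blocks of length $r$, and $kr\geq W-A-r_0\geq W/2$. Each of these blocks contains an occurrence of every point of $P_b$. If $J$ is their union, admissibility gives
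$$k\,\kappa(P_b)\,\leq\,\sum_{t\in J}\big(\kappa(p_t)+\kappa(q_t)\big)\,\leq\,2s\,kr+2C.$$
Hence $\kappa(P_b)\leq(2s+4C/W)\,r$, and the choice of $W$ gives \eqref{goal} with $c=b$.
\end{proof}

\subsection{General position}

\begin{proof}[Proof of Proposition~\ref{filter}]
By a \emph{configuration} we mean the following data:
\begin{itemize}
\item integers $1\leq m\leq2(M+W)$ and $1\leq h\leq M$;
\item open faces $\tau_1,\dots,\tau_m$ of $\Sigma_N$, not necessarily distinct, with $\sum_l\dim\tau_l<dh$;
\item a matrix $(b_{i,(j,l)})$ of rank $h$ with entries in $\{-1,0,1\}$, whose rows are indexed by $1\leq i\leq h$ and whose columns are indexed by $0\leq j<W$ and $1\leq l\leq m$.
\end{itemize}
There are finitely many configurations. Fix one, and let $U\subset\tau_1\times\dots\times\tau_m$ be the open set of tuples of pairwise distinct points. Define the smooth map
$$\Phi\colon\cG\times U\to(\RR^d)^h,\qquad\Phi(G,z)\,=\,\Big(\sum_{j,l}b_{i,(j,l)}\,G_j(z_l)\Big)_{1\leq i\leq h}.$$
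For fixed $z\in U$, the linear map $G\mapsto(G_j(z_l))_{j,l}$ is onto $(\RR^d)^{Wm}$, by polynomial interpolation. Since the matrix has rank $h$, the linear map $\Phi(\cdot,z)$ is onto as well. So $\Phi$ is a submersion, and $\Phi^{-1}(0)$ is either empty or a manifold of dimension
$$\dim\cG+\sum_l\dim\tau_l-dh\,<\,\dim\cG.$$
Its projection to $\cG$ therefore has measure zero. Let $G$ lie outside these projections, for all configurations.

Suppose that the set \eqref{coincidence} is large for two admissible sequences with $p_0\neq q_0$. Take a subset $I$ of it as in Lemma~\ref{rows}. Enumerate $P(I)$ without repetitions as $z_1,\dots,z_m$, and let $\tau_l$ be the open face containing $z_l$. The matrix with entries $\Delta_{i-j}(z_l)$, $i\in I$, has rank $\#I$, because its rows list all the non-zero coordinates of the vectors $R_i$. Moreover, $\sum_l\dim\tau_l=\kappa(P(I))<d\,\#I$. So these data form a configuration. For each $i\in I$,
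$$\sum_{j,l}\Delta_{i-j}(z_l)\,G_j(z_l)\,=\,\sum_{j=0}^{W-1}\big(G_j(p_{i-j})-G_j(q_{i-j})\big)\,=\,0.$$
Thus $(G,z)\in\Phi^{-1}(0)$, contrary to the choice of $G$.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{proofB}

We use the Baire category scheme of \cite{Jaw,Lin}. There is nothing to prove unless $2\dim(X,T)/d<1$, so we assume this. Given $\theta\in(2\dim(X,T)/d,1]$, $n_0\geq1$ and $\ep>0$, let $\cO(\theta,n_0,\ep)$ be the set of $f\in C(X,[0,1]^d)$ such that, whenever $\rho(x,y)\geq\ep$,
\begin{equation}\label{few}
\exists\, n\geq n_0\colon\qquad\#\big\{0\leq i<n\colon f(T^ix)=f(T^iy)\big\}\,<\,\theta n.
\end{equation}
Condition \eqref{few} is open in $(f,x,y)$, since it asks that finitely many equalities fail. As the set $\{(x,y)\colon\rho(x,y)\geq\ep\}$ is compact, $\cO(\theta,n_0,\ep)$ is open.

Let us show that it is dense. It suffices to approximate a map $f_0$ with values in the open cube $(0,1)^d$. Take $s$ with $\dim(X,T)<s<\theta d/2$, and a small $\ep'\in(0,\ep)$. Let $\pi$, $L$ and $C$ be given by Lemma~\ref{nerve} for $s$, $\ep'$ and $f_0$, and let $W$, $M$ and $\cG$ be as in Section~\ref{recurrences}. For $G\in\cG$, define
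$$f_G(x)\,=\,\sum_{j=0}^{W-1}G_j\big(\pi(T^{-j}x)\big).$$
When $G$ tends to $(L,0,\dots,0)$, the map $f_G$ converges uniformly to $L\circ\pi$. So there is a $G$ with the property in Proposition~\ref{filter} for which $f_G$ is $2\ep'$-close to $f_0$. If $\ep'$ is small enough, $f_G$ takes values in the cube.

Suppose that $\rho(x,y)\geq\ep$. By Lemma~\ref{nerve}, the sequences $p_t=\pi(T^tx)$ and $q_t=\pi(T^ty)$ are admissible and $p_0\neq q_0$. Moreover, $f_G(T^ix)=\sum_jG_j(p_{i-j})$, and likewise for $y$. Proposition~\ref{filter} now says that \eqref{few} holds for some $n\in[n_0,M]$. Hence $f_G\in\cO(\theta,n_0,\ep)$.

By Baire's theorem, the intersection of the sets $\cO(\theta,n_0,\ep)$ over all rational $\theta$ and $\ep$ in the stated ranges, and all $n_0$, is a dense $G_\delta$ set. Let $f$ belong to it and $x\neq y$. For each such $\theta$, the inequality in \eqref{few} holds for arbitrarily large $n$, so the lower density in \eqref{maineq} is at most $\theta$. Letting $\theta$ decrease to $2\dim(X,T)/d$ completes the proof. \qed

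\begin{proof}[Proof of Corollary~\ref{cormin}]
A minimal map is surjective, and its natural extension is a minimal homeomorphism. So $\wX$ is infinite, and Theorems~\ref{meythm} and~\ref{thmA} give
$$\dim(\wX,\sigma)\,=\,\mdim(\wX,\sigma)\,=\,\mdim(X,T)\,<\,d/2.$$
Now apply Corollary~\ref{corerase} to $(\wX,\sigma)$.
\end{proof}

\subsection{Optimality of the bound}
Lindenstrauss and Tsukamoto \cite{LT} constructed a minimal homeomorphism of mean dimension $d/2$ which does not embed in $([0,1]^d)^\ZZ$. Thus the factor $2$ in \eqref{maineq} cannot be lowered, even for minimal systems. The bound is also attained below the embedding threshold.

\begin{proposition}\label{sharp}
Let $d\geq1$ and let $t\in(0,1]$ be rational. There is a homeomorphism with $2\dim(X,T)/d=t$ such that every $f\in C(X,[0,1]^d)$ admits points $x\neq y$ with
$$\underline{\mathrm{dens}}\,\big\{n\in\NN\colon\, f(T^nx)=f(T^ny)\big\}\,\geq\,t.$$
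\end{proposition}

\begin{proof}
Write $t=2a/q$ with positive integers $a$ and $q$, and put $k=ad$. Let $Y\subset\RR^N$ be the $k$-skeleton of a $(2k+2)$-simplex. Consider $X=Y\times\ZZ/q\ZZ$ and $T(y,j)=(y,j+1)$. By the van Kampen--Flores theorem (cf. \cite[Section 5.1]{Mat}), no continuous map $Y\to\RR^{2k}$ is injective. Applied to $y\mapsto\big(f(y,0),\dots,f(y,2a-1)\big)$, it provides two points of $Y\times\{0\}$ whose observations agree at $2a$ times in each period. In view of Theorem~\ref{thmB}, it only remains to show that $\dim(X,T)\leq k/q$.

Given $\ep>0$, consider grids $\Lambda_{j,i}=v_{j,i}+\ep\ZZ\subset\RR$, for $j\in\ZZ/q\ZZ$ and $1\leq i\leq N$. The projection of $Y$ to any $k+1$ coordinates has measure zero. Hence, for almost every choice of the $v_{j,i}$, each $y\in Y$ satisfies $y_i\in\Lambda_{j,i}$ for at most $k$ pairs $(j,i)$. By compactness, this remains true when each grid is replaced by a sufficiently thin closed neighbourhood $\Lambda'_{j,i}$.

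Let $\psi_{j,i}\colon\RR\to\RR$ be continuous and non-decreasing, with integer values outside $\Lambda'_{j,i}$, and rising by one across each component of $\Lambda'_{j,i}$. The point $\Psi(y,j)=(\psi_{j,i}(y_i))_i$ lies in an open cube of the unit lattice of dimension at most $e(y,j)=\#\{i\colon y_i\in\Lambda'_{j,i}\}$. On each $Y\times\{j\}$, pull back by $\Psi$ the open stars of the vertices of the barycentric subdivision of this lattice. We obtain a cover $\beta$ of $X$, whose mesh tends to zero with $\ep$, such that
$$\sum_j\ord\big(\beta,(y,j)\big)\,\leq\,\sum_je(y,j)\,\leq\,k\qquad\forall\, y\in Y.$$
So $\int\ord(\beta,x)\,d\mu\leq k/q$ for every $\mu\in\cP_T(X)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{proofC}

For $\ep>0$ and $k\geq0$, let $\cO_k(\ep)$ be the set of $f\in C(X,[0,1]^d)$ such that
$$\rho(T^kx,T^ky)\geq\ep\quad\Longrightarrow\quad f(T^nx)\neq f(T^ny)\ \text{ for some }n\in\NN.$$
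As before, this set is open by compactness. We claim that $\cO(\ep)=\bigcup_k\cO_k(\ep)$ is dense.

Let $f_0$ take values in the open cube, and choose $s$ with $\dim(X,T)<s<d/2$. Apply Lemma~\ref{nerve} with a small $\ep'<\ep$, and take the constants of Section~\ref{recurrences} for $\theta=1$ and $n_0=1$. With these choices, the only large set is $[0,M)$. This time we put
$$f_G(x)\,=\,\sum_{j=0}^{W-1}G_j\big(\pi(T^{W-1-j}x)\big),$$
which involves no inverse iterates. Choosing $G$ as in Proposition~\ref{filter} and close to $(0,\dots,0,L)$, we make $f_G$ close to $f_0$. If $\rho(T^{W-1}x,T^{W-1}y)\geq\ep$, then
$$p_t=\pi(T^{t+W-1}x)\qquad\text{and}\qquad q_t=\pi(T^{t+W-1}y),\qquad-W<t<M,$$
are admissible sequences with $p_0\neq q_0$, and $f_G(T^ix)=\sum_jG_j(p_{i-j})$. By Proposition~\ref{filter}, $f_G(T^ix)\neq f_G(T^iy)$ for some $i\in[0,M)$. So $f_G\in\cO_{W-1}(\ep)$, which proves the claim.

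Let $f$ belong to the dense $G_\delta$ set $\bigcap_{m\geq1}\cO(1/m)$, and let $\ep>0$. Then $f\in\cO_N(\ep)$ for some $N$. If $x$ and $y$ have the same forward observations, then so do $T^ix$ and $T^iy$ for every $i\geq0$. Hence $\rho(T^{N+i}x,T^{N+i}y)<\ep$, and this is (a).

Finally, suppose that two points of $\wX$ satisfy $f(x_n)=f(y_n)$ for all $n\in\ZZ$. Applying (a) to $x_{n-N}$ and $y_{n-N}$, we get $\rho(x_n,y_n)<\ep$, for every $n$ and every $\ep>0$. So the continuous equivariant map in (b) is injective, and thus an embedding. \qed

\subsection{The invertibility assumption}\label{invertibility}
Theorem~\ref{thmB} fails for general continuous maps, even for those of dynamical dimension zero. Hence the conclusion of Theorem~\ref{thmC}(a) cannot be improved to $x=y$.

\begin{example}
Let $X$ be the one-point compactification of the disjoint union of the spheres $S^m$ and the projective spaces $\RR P^m$, $m\geq1$. Let $T$ act on each $S^m$ as the quotient map onto $\RR P^m$, and send all the other points to $\infty$. The only invariant measure is the Dirac mass at $\infty$. Every cover has a refinement in which $\infty$ belongs to a single member, so $\dim(X,T)=0$. However, for any $f\in C(X,[0,1]^d)$, the Borsuk--Ulam theorem gives $x\in S^d$ with $f(x)=f(-x)$. Since $T(x)=T(-x)$, these two points have the same observations at all times.
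\end{example}

\end{document}
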